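# Quasiparticle scattering and a second hierarchy of quantum caustics in spin chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The light cones of free spin chains are caustics, and quasiparticle scattering has been predicted to turn their product of two Airy functions into a hyperbolic umbilic. We determine the long-time wave function of two interacting quasiparticles at a caustic, for a class of analytic bands and generic finite-range interactions, without using integrability. We find that: 1) at a fold the amplitude decays as $t^{-7/6}$, and its shape is a half-derivative of the Airy Wronskian rather than an umbilic; 2) every higher cuspoid has its own universal interacting wave function, smaller than the free product by a factor $t^{-1/2}$; 3) weakly interacting fermions cross over between the free and interacting folds through an explicit function of $Ut^{1/6}$. The limits are proved pointwise at outer edges, and after averaging over the scaling window at caustics of even order. We apply them to the Ising, XY and $J_1$–$J_2$ chains.

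## I. Introduction

A disturbance in a lattice with short-range couplings spreads at a bounded speed [1]. When quasiparticles carry it, the edge of the light cone moves at their largest group velocity [2]. Kirkby, Mumford and O'Dell [3] recognized this edge as a caustic, so that catastrophe optics [4] supplies its wave function. They found Airy and Pearcey functions in free chains, and a product of two Airy functions in a two-site correlator. They also made two predictions: that structural stability protects these results against weak interactions, and that scattering unfolds the Airy product into a hyperbolic umbilic, with Berry index $1/3$ for the coupling.

Later numerical work found that Airy fringes in the magnetization and in out-of-time-ordered correlators withstand weak integrability breaking [5,6]. Analytical work on interacting fronts has centred on the XXZ chain and its folded limit [7–11], where the Bethe ansatz applies and the band is a cosine. The fronts of two-particle bound states were studied in Ref. [12]. To our knowledge, the wave function of two unbound interacting particles at a caustic of a general band has not been determined.

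Here we determine it. Two particles form the first sector in which the predictions can be tested, because a number-conserving interaction does not act on the one-quasiparticle state used in Ref. [3]. In this sector the position and width of the caustic survive, but its decay exponent and wave function do not. The new exponents are listed in Table I.

| Caustic | $m$ | Free bosons | Free fermions | Interacting |
|---|---|---|---|---|
| Fold | 3 | 2/3 | 1 | **7/6** |
| Cusp | 4 | 1/2 | 3/4 | **1** |
| Swallowtail | 5 | 2/5 | 3/5 | **9/10** |
| Butterfly | 6 | 1/3 | 1/2 | **5/6** |
| Any cuspoid | $m$ | $2/m$ | $3/m$ | $2/m+1/2$ |

*Table I. Decay exponents of the two-particle amplitude. The free values follow by multiplying and (anti)symmetrizing one-particle integrals. The last column is given by Theorems 1 and 2.*

The closest precedents for the mechanism are universal threshold scattering of one particle with dispersion $k^m$ [13] and the resolvent expansions of fourth-order operators [14]. At a two-particle fold the order of the threshold itself changes with the total momentum, and this produces a fractional derivative. Our tools are Wiener–Hopf factorization [15] and a complex momentum shift of Combes–Thomas type [16].

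Section II sets up the problem and Sec. III states the hierarchy. Section IV treats the fold in closed form, Sec. V gives examples, and Sec. VI discusses the scope. The proofs are in Appendices A–D.

## II. Two quasiparticles near a caustic

We set $\hbar$ and the lattice constant to one. On the infinite chain, let

$$H=\epsilon(k_1)+\epsilon(k_2)+V(x_1-x_2).\tag{1}$$

The band $\epsilon$ is real, analytic and $2\pi$-periodic. The potential $V$ is real, even and of finite range. The particles may be fermions, bosons, or hard-core bosons such as flipped spins. The wave function is then odd, even, or even and restricted to $x_1\ne x_2$, and we call this choice the sector. We normalize so that $|\psi_t|^2=\langle n_{x_1}n_{x_2}\rangle$ for $x_1\neq x_2$. A local quench means that $\psi_0$ has finite support.

Fix a momentum $k_*$, and write $\epsilon_*=\epsilon(k_*)$, $v=\epsilon'(k_*)$ and

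$$e(k)=\epsilon(k_*+k)-\epsilon_*-vk.$$

Put $y=x_1+x_2$, $r=x_1-x_2$ and $k_{1,2}=k_*+p\pm q$. Since $p$ is conserved,

$$\psi_t=e^{i\theta}\int_{-\pi/2}^{\pi/2}\frac{dp}{\pi}\,e^{ip(y-2vt)}\,(e^{-ith_p}\phi_p)(r),\tag{2}$$

where $\theta=k_*y-2\epsilon_*t$, $\phi_p(r)=\sum_y e^{-i(k_*+p)y}\psi_0$, and

$$h_p=\Omega_p(q)+V(r),\qquad \Omega_p(q)=e(p+q)+e(p-q).\tag{3}$$

We make three assumptions.

**(i) Caustic of order $m\ge3$.** We have $e(k)=-\beta k^m/m+O(k^{m+1})$ with $\beta\ne0$. Set $n=\lfloor m/2\rfloor$ and $d=\lceil m/2\rceil$.

**(ii) No other channel.** We have $\Omega_0(q)=Bq^{2d}+O(q^{2d+2})$ with $B\neq0$, and $\Omega_0(q)\ne0$ for $0<q\le\pi$. Thus the pair $(k_*,k_*)$ cannot scatter into different momenta. At a fold, $B=\epsilon''''(k_*)/12$.

**(iii) No resonance.** No nonzero solution of $h_0u=0$ in the sector equals a polynomial of degree less than $d$, up to exponentially small terms, as $r\to+\infty$.

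Free fermions and free bosons violate (iii), through $u=r$ and $u=1$ respectively. Interacting particles usually satisfy it.

**Lemma 1.** *Assume (i) and (ii). Let $Z$ be the support of $V$, together with the origin for hard-core bosons. Suppose that $BV\ge0$, and that no nonzero polynomial of degree less than $d$ with the parity of the sector vanishes on $Z$. Then (iii) holds. Moreover, for each $R\ge d$, the potentials of range at most $R$ that violate (iii) lie in the zero set of a nonzero polynomial.*

Under (i)–(iii) there is a unique solution $u_*$ of $h_0u_*=0$ that equals $r^d/d!$ plus a lower-degree polynomial, up to exponentially small terms (Appendix A). The interaction and the initial state will enter only through the number

$$\mathcal A=\tfrac12\sum_{x_1,x_2}u_*(x_1-x_2)\,e^{-ik_*(x_1+x_2)}\,\psi_0(x_1,x_2).\tag{4}$$

For a pair created at separation $r\geq1$, we have $|\mathcal A|=|u_*(r)|$.

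## III. The interacting hierarchy

We use the scaled coordinates of the free caustic,

$$\lambda=(|\beta|t)^{-1/m},\qquad \xi_j=\lambda(x_j-vt),\qquad \Xi=\xi_1+\xi_2,\qquad \rho=\xi_1-\xi_2 .$$

The scaled energy of the pair is

$$P(p,s)=-\operatorname{sgn}\beta\,\frac{(p+s)^m+(p-s)^m}{m}.$$

For $p\ne0$ this is an even polynomial of degree $2n$ in $s$. When $P(p,s)=z$ has no real root, write its roots as $\pm i\kappa_l$ with $\operatorname{Re}\kappa_l>0$, and define

$$\chi(\rho;p,z)=\sum_{l=1}^n\frac{e^{-\kappa_l\rho}}{\prod_{l'\ne l}(\kappa_{l'}-\kappa_l)}=\rho^{n-1}\int_\Sigma e^{-\rho\sum_l\vartheta_l\kappa_l}\,d\vartheta .\tag{5}$$

Here $\Sigma$ is the simplex $\vartheta_l\ge0$, $\sum\vartheta_l=1$, of volume $1/(n-1)!$. The second form is the Hermite–Genocchi formula. It covers coincident roots and shows that $|\chi|\le\rho^{n-1}$.

We call the caustic an *outer edge* if $\epsilon'(k)<v$ for all $k\not\equiv k_*$. Then $m$ is odd and $\beta>0$. For this case define

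$$W_m(\Xi,\rho)=\frac1{4\pi^2}\int_{\mathbb R+i}\frac{dp}{\sqrt{-ip}}\int_{\mathcal C}dz\;e^{i(p\Xi-z)}\,\chi(\rho;p,z).\tag{6}$$

Square roots are principal. The contour $\mathcal C$ runs from left to right above the curve $P(p,\mathbb R)$ and bends downward at both ends. Appendix C gives a choice for which the integral converges absolutely.

**Theorem 1 (outer edges).** *Assume (i)–(iii) at an outer edge, and let $\kappa_0=\sqrt{2\beta/(iB)}$. There is $\delta>0$ such that, as $t\to\infty$,*

$$\psi_t(x_1,x_2)=e^{i\theta}\,\lambda^{2+m/2}\left[\kappa_0\,\mathcal A\,W_m(\Xi,\rho)+O(t^{-\delta})\right],\tag{7}$$

*uniformly for $(\Xi,\rho)$ in compact subsets of $\mathbb R\times(0,\infty)$. The function $W_m$ is not identically zero.*

This is a statement about the full wave function, with no momenta or bound states projected out. The function $W_m$ depends only on $m$, so it is the same for all three statistics and all nonresonant potentials.

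A caustic of even order lies inside the light cone, where other waves overlap it. We isolate it by averaging against its carrier wave. For a smooth function $\varphi(\Xi,\tau)$ of compact support in $\tau>0$, put

$$\bar\psi_t(r)=2\lambda\sum_{y\equiv r\ (\mathrm{mod}\ 2)}\int d\tau\;\varphi\big(\lambda(y-2v\tau t),\tau\big)\,\big(e^{-i\theta}\psi\big)_{\tau t}(y,r),$$

and let $\hat\varphi(p,z)=\iint\varphi\,e^{i(p\Xi-z\tau)}\,d\Xi\,d\tau$.

**Theorem 2 (even orders).** *Assume (i)–(iii) with $m$ even. As $t\to\infty$ with $\lambda r\to\rho>0$,*

$$\lambda^{-2-m/2}\,\bar\psi_t(r)\longrightarrow\frac{m\operatorname{sgn}B}{4\pi^2i}\,\mathcal A\int_{\mathbb R}dp\int_{\mathbb R+i}dz\;\hat\varphi(p,z)\,\chi(\rho;p,z).\tag{8}$$

*The integral is nonzero for some $\varphi$ and $\rho$.*

The common factor $\lambda^{m/2}\propto t^{-1/2}$ has a simple origin. A free pair propagates with $1/(\Omega_p-z)$, which is of order $t$ in the scaling region. A nonresonant interaction acts at long wavelengths as a wall at $r=0$. A source next to that wall propagates with only one of the two Wiener–Hopf factors of $1/(\Omega_p-z)$, and each factor is of order $t^{1/2}$. The Arnol'd index of the free product is therefore lowered by $1/2$ at every order.

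## IV. The fold and the hyperbolic umbilic

For $m=3$ the functions above reduce to single integrals. Let

$$\Theta(p)=\tfrac23p^3+\Xi p-\frac{\rho^2}{8p},\qquad \mathcal I[F]=\frac1{(2\pi)^{3/2}}\int_{\mathbb R+i}F(p)\,e^{i\Theta(p)}\,dp .$$

The free bosonic and fermionic fronts are the product and the Wronskian,

$$\mathrm{Ai}(\xi_1)\mathrm{Ai}(\xi_2)=\mathcal I\big[(-ip)^{-1/2}\big],\tag{9}$$

$$\mathrm{Wr}\equiv\mathrm{Ai}(\xi_1)\mathrm{Ai}'(\xi_2)-\mathrm{Ai}'(\xi_1)\mathrm{Ai}(\xi_2)=\tfrac\rho2\,\mathcal I\big[(-ip)^{-3/2}\big].\tag{10}$$

The interacting front is the real function

$$W_3=\tfrac\rho2\,\mathcal I\big[(-ip)^{-1}\big]=\frac{\rho}{2^{11/6}\sqrt\pi}\int_0^\infty J_0\!\left(\rho\sqrt{x/2}\right)\mathrm{Ai}\!\left(\frac{\Xi+x}{2^{1/3}}\right)dx .\tag{11}$$

Comparing Eqs. (10) and (11) gives

$$W_3=(-\partial_\Xi)^{1/2}\,\mathrm{Wr},$$

where the half-derivative multiplies $e^{ip\Xi}$ by $\sqrt{-ip}$. Equation (9) is a known representation, and fractional derivatives of Airy products have been studied as special functions [17].

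The half-derivative comes from a second length scale. Near a fold the relative motion has energy $Bq^4-2\beta pq^2$. Besides the modes with $q\sim t^{-1/3}$, it has modes with $q^2=2\beta p/B$, whose wavelength is of order $t^{1/6}$. The same scale controls the onset of weak interactions.

**Theorem 3 (crossover).** *Consider fermions at an outer edge with $m=3$ satisfying (i) and (ii). Let $V$ have fixed range, with $\max|V|\le Ct^{-1/6}$ at the observation time $t$. Define*

$$U=\sum_{r\ge1}r^2V(r),\qquad \nu=\frac{U(\beta t)^{1/6}}{B\kappa_0},$$

*and let $\mathcal A_1$ be Eq. (4) with $u_*(r)$ replaced by $r$. Then, uniformly in $V$ and on the same compact sets as in Theorem 1,*

$$\psi_t=e^{i\theta}\lambda^3\left[\mathcal A_1Y_\nu+O(t^{-\delta})\right],\qquad Y_\nu=\frac\rho2\,\mathcal I\!\left[\frac1{(-ip)\left(\sqrt{-ip}+\nu\right)}\right].\tag{12}$$

Here $Y_0=\mathrm{Wr}$, and $\nu Y_\nu\to W_3$ as $|\nu|\to\infty$. The free two-particle fold is therefore unstable: the limits of weak coupling and long time do not commute.

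We can now test the umbilic prediction. The hyperbolic umbilic adds $C_3s_1s_2$ to the phase of the Airy product. Integrating over $s_1-s_2$ then replaces $\Theta$ by

$$\tfrac23p^3+C_3p^2+\Xi p-\frac{\rho^2}{8p-4C_3}.$$

Equations (11) and (12) retain the phase with $C_3=0$, and the interaction changes only the amplitude $F(p)$. The coupling scales with index $1/6$ rather than $1/3$. Moreover, at the umbilic point an integral with a smooth amplitude expands in integer powers of $t^{-1/3}$, so it cannot yield $t^{-7/6}$.

## V. Ising, XY and $J_1$–$J_2$ chains

Below, $w=2-2\cos q$.

**Ising quasiparticles.** The transverse-field Ising band is $\epsilon=2J|e^{ik}-g|$, with $J,g>0$ and $g\ne1$. Take $g<1$; the other case follows from $\epsilon_g=g\,\epsilon_{1/g}$.

Since $\epsilon'=2Jg\sin k/|e^{ik}-g|$, the maximum velocity is reached only at $k_*=\arccos g$. The triangle inequality gives

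$$\epsilon(k_*+q)+\epsilon(k_*-q)=2J\big(|e^{ik_*}-ge^{iq}|+|e^{-ik_*}-ge^{iq}|\big)\ge4J\sin k_*=2\epsilon_*,$$

with equality only at $q=0$. Expanding about $k_*$, we find in both phases

$$v=2J\min(g,1),\qquad \epsilon_*=2J\sqrt{|1-g^2|},\qquad \beta=\frac v2,\qquad B=\frac{v^2}{4\epsilon_*}.$$

Thus (i) and (ii) hold with $m=3$.

Now add the interaction $U\sum_xn_xn_{x+1}$ between Bogoliubov fermions. Let $u$ be odd and asymptotic to a polynomial of degree at most two, with limiting second difference $u''$. Summation by parts gives $\sum_{r\ge1}r\,(\Omega_0u)(r)=-Bu''$. Hence $h_0u=0$ implies $Uu(1)=Bu''$.

A resonance has $u''=0$. For $U\ne0$ it must then vanish at $r=1$ and solve the free equation. By the proof of Lemma 1 it is a multiple of $r$, hence zero. So (iii) holds for every $U\neq0$, and $u_*(1)=B/U$. For two quasiparticles created on adjacent sites, Theorem 1 gives

$$\langle n_{x_1}n_{x_2}\rangle=\frac{v^3}{4\epsilon_*U^2}\left(\frac2{vt}\right)^{7/3}\left[W_3(\Xi,\rho)^2+O(t^{-\delta})\right].\tag{13}$$

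The free correlation decays as $t^{-2}$. At weak coupling the crossover $|\nu|=1$ occurs at $t=v^8/(32\epsilon_*^3U^6)$.

**The XY cusp.** For anisotropy $0<\gamma<1$ and field $g=1-\gamma^2$, the band is

$$\epsilon=2J\sqrt{\gamma^4+g(1-\cos k)^2}.$$

Its unique minimum, at $k_*=0$, is quartic. Thus (i) and (ii) hold with $m=4$ and $B>0$. By Lemma 1 and Theorem 2, any nonzero repulsion between the fermions changes the averaged amplitude from $t^{-3/4}$ to $t^{-1}$.

**Two flipped spins.** Consider

$$H=-\sum_x\sum_{l=1,2}J_l\,(\sigma_x^+\sigma_{x+l}^-+\mathrm{h.c.})+\sum_{x>x'}V(x-x')\,n_xn_{x'},\qquad J_1,J_2>0,\quad V\ge0.$$

The velocity $2\sin k\,(J_1+4J_2\cos k)$ has a unique, nondegenerate maximum, at which $\cos k_*>0$. Using $\epsilon''(k_*)=0$, one finds $\Omega_0=\frac12J_1\cos k_*\,w^2$. The hard core alone ensures (iii), so Theorem 1 applies. For $V=0$ we have $u_*=r^2/2$. Pair correlations of this kind are accessible with site-resolved imaging [18].

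**All orders occur.** For $m=2n$, take $\epsilon(q)=w^n$. For $m=2n+1$, take $\epsilon'(q)=v-w^n(1+\frac12\sin q)$, with $v$ fixed by periodicity. This is an outer edge with $\Omega_0=-w^{n+1}/(2n+2)$. Both bands have finite hopping range and satisfy (i) and (ii).

**The cosine band.** For nearest-neighbour hopping, $\Omega_0$ vanishes identically and (ii) fails. The XXZ chain is therefore an infinitely degenerate exception to the generic fold described here.

## VI. Discussion and conclusions

For two quasiparticles, interactions preserve the location and fringe scale of a caustic and replace its wave function. The functions (6) and (8) form a second hierarchy, indexed by the same cuspoids as the free one. Structural stability is not contradicted. It protects the phase of a diffraction integral, whereas scattering makes the amplitude singular exactly where the rays coalesce.

The results have definite limits. They concern two particles with number-conserving density interactions, and they exclude the additional channels forbidden by (ii). At even orders we have proved only an averaged limit, and folds inside the cone are not treated. Nothing here conflicts with the robustness of one-body Airy fringes reported in Refs. [5,6]. The corresponding fronts for three or more particles, and at finite density, remain open.

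## Appendix A: Factorization of the resolvent

### 1. Reduction to a half-line

A function in the sector is determined by its values at $j=r-r_0\ge0$, where $r_0=0$ for soft-core bosons and $r_0=1$ otherwise. For soft-core bosons we divide the entry at $r=0$ by $\sqrt2$. Then

$$h_p=T(\Omega_p)+K_p .$$

Here $T(\cdot)$ is the Toeplitz matrix with the given symbol, and $K_p$ contains $V$ and the reflected hopping. Both matrices equal their transposes and are analytic in $p$.

For small $\alpha>0$ the entries of $K_p$ are $O(e^{-2\alpha(j+j')})$. Hence $K_p$ is compact from $\ell^2_{-\alpha}$ to $\ell^2_\alpha$, where $\ell^2_{\pm\alpha}$ has norm $\|e^{\pm\alpha j}f\|$.

Call $(p,z)$ *admissible* if $\Omega_p(q)\ne z$ for all real $q$. As a function of $w=2-2\cos q$, the symbol is analytic near $[0,4]$. By (ii), the only zero of $\Omega_0$ there is $w=0$, of order $d$. For small $(p,z)$, the function $\Omega_p-z$ therefore has exactly $d$ zeros $w_l$ near $[0,4]$, and they tend to $0$.

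At an admissible point write $w_l=2-\zeta_l-\zeta_l^{-1}$ with $|\zeta_l|<1$. Then

$$\Omega_p(q)-z=a(e^{iq})\,Q(q)\,a(e^{-iq}),\qquad a(x)=\prod_{l=1}^d(1-\zeta_lx).\tag{A1}$$

The factor $Q$ is even, analytic and free of zeros in a fixed strip. It tends to $Q_0=\Omega_0/w^d$, which has constant sign and satisfies $Q_0(0)=B$.

Let $S=T(e^{-iq})$ be the right shift. The Toeplitz product rule [15] gives

$$h_p-z=a(S^*)\,M\,a(S),\qquad M=T(Q)+a(S^*)^{-1}K_p\,a(S)^{-1}.\tag{A2}$$

Both $S^*$ on $\ell^2_\alpha$ and $S$ on $\ell^2_{-\alpha}$ have norm $e^{-\alpha}<1$. The inverses in $M$ therefore remain regular as $\zeta_l\to1$. On both $\ell^2$ and $\ell^2_\alpha$ we obtain

$$M=M_0+O(\mu),\qquad \mu=|p|+|z|+\max_l|1-\zeta_l|,$$

$$M_0=T(Q_0)+(1-S^*)^{-d}K_0(1-S)^{-d}.$$

### 2. The resolvent near the caustic

**Lemma 2.** *Assume (i)–(iii). For small admissible $(p,z)$, the operator $h_p-z$ is invertible, and*

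$$u\equiv(h_p-z)^{-1}\phi_p=G*f,\qquad \|f\|_{\ell^2_\alpha}\le C,\qquad \sum_jf(j)=\frac{\mathcal A}B+O(\mu).\tag{A3}$$

*Here $G(j)$ is the coefficient of $x^j$ in $1/a(x)$, and $*$ is convolution on the half-line. In particular, $|u(j)|\le C(1+j)^{d-1}$.*

*Proof.* The matrix $T(Q_0)$ is definite, so it is invertible on $\ell^2$. The weight changes it by $O(\alpha)$ in norm, so it is also invertible on $\ell^2_{\pm\alpha}$ for small $\alpha$. Thus $M_0$ is Fredholm of index zero, and its kernel in $\ell^2$ lies in $\ell^2_\alpha$.

If $M_0f=0$, then $(1-S)^{-d}f$ is a polynomial of degree less than $d$ plus an exponentially small term, and $h_0$ annihilates it. Conversely, a resonance $u$ gives $f=(1-S)^du\in\ell^2$ with $(1-S^*)^dM_0f=0$. Since $1-S^*$ is injective on $\ell^2$, this forces $M_0f=0$. So (iii) is equivalent to the invertibility of $M_0$.

It follows that $M$ is invertible for small $\mu$. Equation (A2) then gives $u=G*f$ with $f=M^{-1}a(S^*)^{-1}\phi_p$.

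By transposition, $M_0$ is invertible on $\ell^2_{-\alpha}$. The constant sequence $\mathbf 1$ satisfies $M_0\mathbf 1-B\mathbf 1\in\ell^2_\alpha$. Therefore

$$u_*=B(1-S)^{-d}M_0^{-1}\mathbf 1$$

has the growth required in Sec. II, and $h_0u_*=B(1-S^*)^d\mathbf 1=0$. It is unique by (iii). Finally,

$$\mathbf 1^TM_0^{-1}(1-S^*)^{-d}\phi_0=u_*^T\phi_0/B=\mathcal A/B .$$

The bound on $u$ follows from $|G(j)|\le\binom{j+d-1}{d-1}$. ∎

### 3. Proof of Lemma 1

Let $u$ be a resonance, viewed on the whole line, and let $\nabla$ be the difference operator. Then $\nabla^du$ decays exponentially. Summation by parts gives

$$0=\langle\nabla^du,\,Q_0\nabla^du\rangle+\sum_rV(r)|u(r)|^2 .$$

Both terms have the sign of $B$, so both vanish. Hence $u$ is a polynomial of degree less than $d$ that vanishes on $Z$, and so $u=0$.

This criterion applies to $V_1=B$ on $|r|\le R$. The operator $M_0(V)-M_0(V_1)$ has bounded rank and is affine in $V$. Thus $\det[M_0(V_1)^{-1}M_0(V)]$ is a polynomial in the values of $V$. It equals one at $V_1$ and vanishes at every resonant potential. ∎

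## Appendix B: Localization in momentum and energy

In this appendix the caustic is an outer edge. Put $L=\ln t$, $p=\lambda\hat p$ and $z=\hat z/t$. The notation $O^*(X)$ means $O(XL^C)$ for some $C$.

### 1. Momentum

The integrand of Eq. (2) is analytic and $\pi$-periodic in $p$, so we may move the contour to $\operatorname{Im}\hat p=1$.

Let $\|k\|$ be the distance from $k$ to $2\pi\mathbb Z$. At an outer edge, $e'(k)\le-c\|k\|^{m-1}$. Also $|e^{(l)}(k)|\le C\|k\|^{m-l}$ for $1\le l\le m$. Taylor's formula and Young's inequality give

$$\operatorname{Im}e(k+i\lambda)\le C\lambda^m-c\lambda\|k\|^{m-1}.$$

Hence, for $|\operatorname{Re}p|\le\pi/2$ and $|q|\le\pi$,

$$t\operatorname{Im}\Omega_p(q)\le C_0-c\left(|\operatorname{Re}\hat p|^{m-1}+|q/\lambda|^{m-1}\right).\tag{B1}$$

The same calculation gives this bound for $\operatorname{Im}P(\hat p,s)$, with $s\in\mathbb R$ in place of $q/\lambda$.

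Because $V$ is real, $\operatorname{Im}\langle u,h_pu\rangle=\langle u,(\operatorname{Im}\Omega_p)u\rangle$ in every sector. Therefore

$$\|e^{-ith_p}\|\le\exp\left(C_0-c|\operatorname{Re}\hat p|^{m-1}\right).$$

The region $|\operatorname{Re}\hat p|>L$ contributes $O(e^{-cL^2})$, and we discard it.

### 2. Energy

**Lemma 3.** *Let $|\operatorname{Re}\hat p|\le L$, $\operatorname{Im}\hat z\ge-L^2$ and $\Lambda=\lambda L^2$. There is a constant $C$ such that $\|(h_p-z)^{-1}\|\le t$ whenever $|z|\ge C\Lambda^{1/2}$ and $t$ is large. In the setting of Theorem 3, the condition $|\hat z|\ge CL^6$ suffices.*

*Proof.* Suppose that $\|u\|=1$ and $\|(h_p-z)u\|\le1/t$, and let $\tilde u$ be the Fourier transform of $u$ on the whole line. Taking imaginary parts and using (B1) gives

$$\int|q|^{m-1}|\tilde u|^2\,dq\le C\lambda^{m-1}L^2 .$$

So at least half the weight of $u$ lies in $|q|\le\Lambda$, where $|\Omega_p|\le C\Lambda^m$.

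Up to an error of norm $1/t$, the function $(\Omega_p-z)u$ equals a bounded source of fixed finite support. This source is $-Vu$, plus a term at the origin for a hard core. Its transform has $L^2$ norm $O(\Lambda^{1/2})$ on $|q|\le\Lambda$. Restricting the equation to that interval gives $|z|\le C\Lambda^{1/2}$.

In the setting of Theorem 3, $u$ is odd and $\|\nabla u\|\le C\lambda L$. Thus $|u(r)|\le C\lambda L$ on the support of $V$. The source is odd, so its transform is at most $C|q|\lambda^{3/2}L$. Its norm on $|q|\le\Lambda$ is then $O(\lambda^3L^4)$, which gives $|z|\le C\Lambda^3$.

For larger $|z|$ we conclude that $\|(h_p-z)u\|\ge\|u\|/t$ for all $u$. Since $h_p^T=h_p$, the adjoint obeys the same bound, and invertibility follows. ∎

Let $\Gamma$ be the polygonal path in the $\hat z$ plane through

$$-L^{2m+1}-iL^2,\qquad -L^{2m+1}+i(C_0+1),\qquad L^{2m+1}+i(C_0+1),\qquad L^{2m+1}-iL^2 .$$

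Extend it by horizontal rays at both ends.

By (B1), the condition $t\operatorname{Im}\Omega_p(q)\ge-2L^2$ forces $|q|\le C\lambda L$, and hence $t|\Omega_p(q)|\le CL^m$. Every point on or above the extended path is therefore admissible. Lemma 2 applies at such a point when $z$ is small, and Lemma 3 applies otherwise. So $h_p$ has no spectrum there, and $u(r)$ is bounded by a power of $t$ for $r=O(1/\lambda)$.

We now represent $e^{-ith_p}$ by Cauchy's formula on the extended path, closed below the bounded spectrum. On the rays and the closing segments, $|e^{-i\hat z}|\le e^{-L^2}$. Thus

$$e^{-i\theta}\psi_t=\frac{\lambda}{2\pi^2it}\int_{-L+i}^{L+i}d\hat p\int_\Gamma d\hat z\;e^{i(\hat p\Xi-\hat z)}\,u(r)+O\big(t^Ce^{-cL^2}\big).\tag{B2}$$

Equation (B2) also holds in the setting of Theorem 3, without (iii). There the second part of Lemma 3 covers $|\operatorname{Re}\hat z|\geq L^7$, and (B1) covers $\operatorname{Im}\hat z\geq C_0+1$.

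## Appendix C: Scaling limits

### 1. Proof of Theorem 1

Here $m=2n+1$ and $d=n+1$. All estimates are uniform on the contours of (B2).

*Slow roots.* For $s=O^*(1)$, Taylor expansion gives

$$t\,[\Omega_p(\lambda s)-z]=P(\hat p,s)-\hat z+O^*(\lambda).$$

The choice of $\Gamma$ ensures that $|P(\hat p,s)-\hat z|\ge1$ for real $s$. The leading coefficient of $P$ is $-2\hat p$, of modulus at least $2$, and all its coefficients are $O^*(1)$. Hence $\kappa_l=O^*(1)$ and $\operatorname{Re}\kappa_l\ge L^{-C}$.

Set $\eta=1/(4n)$, and take discs of radius $\lambda^\eta$ about the roots $\pm i\kappa_l$. On the boundary of their union, $|P-\hat z|\ge\lambda^{1/2}$. Rouché's theorem gives

$$\zeta_l=\exp\left[-\lambda\kappa_l+O(\lambda^{1+\eta})\right],\qquad l=1,\dots,n.\tag{C1}$$

*Fast root.* On the larger momentum scale $\lambda^{1/2}$,

$$\lambda^{-d}\,[\Omega_p(\lambda^{1/2}s)-z]=s^{2n}\,(Bs^2-2\beta\hat p)+O^*(\lambda).$$

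The remaining root is therefore $\zeta_d=e^{-\kappa_f}$, with

$$\kappa_f=\kappa_0\,\lambda^{1/2}\sqrt{-i\hat p}\;[1+O^*(\lambda)].\tag{C2}$$

We have $|\arg\kappa_0|=\pi/4$ and $|\arg\sqrt{-i\hat p}|\le\pi/4-c/L$. Thus both $\operatorname{Re}\kappa_f$ and $|\operatorname{Im}\kappa_f|$ exceed $c\lambda^{1/2}/L$. Also $\mu=O^*(\lambda^{1/2})$.

*The kernel.* Let $G_n$ be the kernel formed from the slow roots alone. It is the divided difference of $x^{j+n-1}$ at $\zeta_1,\dots,\zeta_n$. By the Hermite–Genocchi formula and (C1),

$$G_n(j)=\frac{(j+n-1)!}{j!}\int_\Sigma\Big(\sum_l\vartheta_l\zeta_l\Big)^jd\vartheta=\lambda^{1-n}\left[\chi(\lambda j)+O(\lambda^\eta)\right]\tag{C3}$$

for bounded $\lambda j$.

The full kernel is $G(j)=\sum_{l=0}^j\zeta_d^{\,l}\,G_n(j-l)$. The geometric factor has range $O^*(\lambda^{-1/2})$, and $\chi$ has Lipschitz constant $O^*(1)$. For $\lambda j$ in a compact subset of $(0,\infty)$, it follows that

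$$G(j)=\lambda^{1-n}\kappa_f^{-1}\left[\chi(\lambda j)+O^*(\lambda^\eta)\right].\tag{C4}$$

In the convolution $u=G*f$, the entries of $f$ beyond $L^2$ contribute $O(t^Ce^{-\alpha L^2})$. Lemma 2 then gives

$$u(r)=\frac{\lambda^{1/2-n}}{\kappa_0\sqrt{-i\hat p}}\left[\frac{\mathcal A}B\,\chi(\rho;\hat p,\hat z)+O^*(\lambda^\eta)\right].$$

Insert this into (B2). The exponential there is bounded, and the contours have length $O^*(1)$. Using $1/t=\beta\lambda^m$ and $\beta/(iB\kappa_0)=\kappa_0/2$, we obtain Eq. (7) with $W_m$ truncated to these contours.

*Removing the truncation.* The bound (B1) for $P$, together with $|P|\le C(|p|+|s|)^m$, places the curve $P(p,\mathbb R)$ below the contour

$$\mathcal C:\quad \operatorname{Im}z=C'-c'\left(|\operatorname{Re}p|^2+|\operatorname{Re}z|^{1/2}\right)$$

for suitable $C',c'>0$. On and above $\mathcal C$, the function $\chi$ is analytic and bounded by $\rho^{n-1}$. Hence Eq. (6) converges absolutely, and the part with $|\operatorname{Re}p|>L$ is $O(e^{-cL^2})$.

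For the remaining $p$, deform $\mathcal C$ to $\Gamma$ continued by the arcs $\operatorname{Im}z=-L^2|\operatorname{Re}z/L^{2m+1}|^{1/2}$. These arcs contribute $O^*(e^{-L^2})$. This proves Eq. (7).

*Nonvanishing.* Suppose that $W_m\equiv0$. By uniqueness of the Fourier transform in $\Xi$, the integral $\int_{\mathcal C}e^{-iz}\chi\,dz$ vanishes for $\operatorname{Im}p=1$. By analyticity it vanishes for all $\operatorname{Im}p>0$.

For $b>0$ we have the homogeneity $\chi(\rho;bp,b^mz)=b^{1-n}\chi(b\rho;p,z)$. It shows that the inverse Laplace transform of $\chi$ in $z$ vanishes at all times $\tau>0$. That transform is then supported at $\tau=0$, so $\chi$ is a polynomial in $z$. But $\chi\to0$ as $z\to i\infty$, and $\chi$ is not identically zero. This is a contradiction. ∎

### 2. Proof of Theorem 2

Now $d=n$ and $|\beta|=m|B|/2$. Insert Eq. (2) into $\bar\psi_t$ and apply Poisson summation in $y$. The aliased terms are smaller than any power of $1/t$. Up to those terms,

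$$\bar\psi_t(r)=\frac\lambda{2\pi^2it}\int_{|\hat p|\le\pi/(2\lambda)}d\hat p\int_{\mathbb R+i}d\hat z\;\hat\varphi(\hat p,\hat z)\,u(r).$$

All these points are admissible, because $\Omega_p$ is real for real $p$.

Outside the neighbourhood of Lemma 2, we have $|u|\le Ct$. The rapid decay of $\hat\varphi$ makes this region negligible.

Inside that neighbourhood, $\lambda^{n-1}|u(r)|\le C$. For fixed $(\hat p,\hat z)$, the polynomial $P-\hat z$ has degree $2n$ and no real root. The argument for (C1) and (C3) now accounts for all $d$ roots, and gives $\lambda^{n-1}u(r)\to(\mathcal A/B)\chi$. Dominated convergence proves Eq. (8).

If the integral vanished for all $\varphi$ and $\rho$, the inverse Laplace transform of $\chi$ would again be supported at $\tau=0$. This is impossible for the same reason as above. ∎

## Appendix D: The fold

### 1. Closed forms

In the Fourier integral for $\mathrm{Ai}(\xi_1)\mathrm{Ai}(\xi_2)$, set $s_{1,2}=p\pm s$ with $\operatorname{Im}p=1$. The integral over $s$ is Gaussian and gives Eq. (9). Applying $-2\partial_\rho$ gives Eq. (10).

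For $m=3$ we have $\chi=e^{-\kappa\rho}$, with $\kappa^2=(z+\frac23p^3)/(2p)$. The inverse Laplace transform of $e^{-b\sqrt\sigma}$ at time one is $b\,e^{-b^2/4}/(2\sqrt\pi)$. Hence

$$\int_{\mathcal C}e^{-iz}\chi\,dz=\rho\sqrt{\frac\pi2}\,(-ip)^{-1/2}\exp\left(\frac{2ip^3}3-\frac{i\rho^2}{8p}\right).\tag{D1}$$

This gives the first form in Eq. (11). The second follows from the Laplace transform

$$\frac{e^{-i\rho^2/(8p)}}{-ip}=\int_0^\infty e^{ipx}J_0\!\left(\rho\sqrt{x/2}\right)dx .$$

### 2. Proof of Theorem 3

We use (A2) on the contours of (B2), where now $d=2$ and $j=r-1$. Let $M_0$ denote the limiting operator for $V=0$.

By Appendix A, the only free fermionic resonance is $u=r$. It corresponds to the first basis vector $e_0$. Since $M_0$ is symmetric and Fredholm, it is the direct sum of zero on $e_0$ and an invertible operator on the remaining coordinates.

We have $M-M_0=O^*(\lambda^{1/2})$. The Schur complement of the invertible block is therefore

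$$D=e_0^TMe_0+O^*(\lambda),\qquad e_0^TMe_0=G^T(h_p-z)\,G,$$

where $G=(\zeta_1^r-\zeta_2^r)/(\zeta_1-\zeta_2)$.

The odd extension of $G$ has Fourier transform

$$\frac{(1-\zeta_1\zeta_2)(e^{-iq}-e^{iq})}{a(e^{iq})\,a(e^{-iq})}.$$

By (A1), $(\Omega_p-z)G=(1-\zeta_1\zeta_2)\,\omega$, where $\omega$ has transform $Q(q)(e^{-iq}-e^{iq})$. The sequence $\omega$ decays exponentially, and differentiating at $q=0$ gives $\sum_{r\ge1}r\,\omega(r)=Q(0)$.

Next, $G=r+O^*(\lambda^{1/2}r^2)$ and $1-\zeta_1\zeta_2=\kappa_f+O^*(\lambda)$. Adding the potential term $\sum_{r\geq1}V(r)G^2$, we find

$$D=B\kappa_f+U+O^*(\lambda).$$

Since $B$ and $U$ are real, the bound on $\operatorname{Im}\kappa_f$ after (C2) gives $|B\kappa_f+U|\ge c\lambda^{1/2}/L$. The error term in $D$ is thus negligible for either sign of $U$.

The first component of $a(S^*)^{-1}\phi_p$ is $G^T\phi_p=\mathcal A_1+O^*(\lambda^{1/2})$. Block inversion then yields, in $\ell^2_\alpha$,

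$$f=\frac{\mathcal A_1e_0+O^*(\lambda^{1/2})}{B\kappa_f+U}.$$

The calculation of Appendix C now goes through with $\mathcal A$ replaced by

$$\frac{\mathcal A_1}{\kappa_0\lambda^{1/2}\left(\sqrt{-i\hat p}+\nu\right)}.$$

Because $\nu$ lies on one of the lines $e^{\pm i\pi/4}\mathbb R$, we have $|\sqrt{-i\hat p}+\nu|\ge c|\hat p|^{-1/2}$ on the whole line $\operatorname{Im}\hat p=1$. The truncation can therefore be removed as before. Equation (D1) then gives Eq. (12). ∎
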